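# Optimal Gauge Fixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** An imperfect gauge enlarges the set of initial data, and generally loses constraints when it is imposed in the action. We measure both effects by one integer $r$, the order of the Faddeev–Popov determinant, and find its minimum over all local gauges. For a linear or linearized field theory with irreducible generators and finitely many Killing parameters, the minimum is zero if there are no Killing parameters. Otherwise it is exactly one, provided there are at least two gauge parameters. A free field of integer spin $s$ in four dimensions can therefore be gauge fixed up to a single function of three variables, although every translation invariant gauge leaves at least $s^2$. For the full Einstein theory we give a gauge which is locally attainable for every metric and reaches the bound.

## 1. Introduction

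Fixing a gauge involves two tasks. One must determine the arbitrary functions in the equations of motion, and one must remove the redundancy of the initial data [1, 2, 3]. A gauge may accomplish the first task and only part of the second. Shirzad [4] described this situation by the chain by chain method [5]. He considered $K$ canonical pairs, a first class chain of length $N$, and a gauge condition conjugate to the $M$th constraint. The solutions then contain

$$2K-N-M \tag{1.1}$$

constants, and $N-M$ constraints survive as subsidiary conditions. He called the gauge *perfect* if $M=N$ and *imperfect* otherwise.

Pons [6] had identified the constraints lost when a holonomic gauge is substituted in the Lagrangian. Motohashi, Suyama and Takahashi [7] proved, for general field theories, that nothing is lost if the gauge conditions determine the gauge parameters uniquely. They noted that no condition does so in electrodynamics. Their criterion is compared with the Hamiltonian one in Ref. [8]. For linear systems with constant coefficients, Lyakhovich, Piontkovski and Sharapov [9, 10] count degrees of freedom by multiplicities of modules. Ref. [10] describes a gauge as a free submodule and observes that an ideal choice is rarely possible.

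This raises the question of how imperfect a local gauge has to be. In four dimensional gravity the harmonic gauge leaves eight free functions of three variables, the synchronous gauge four, and the Bondi gauge [11] three. Coordinates built from curvature scalars [12] leave none, but they do not exist on a spacetime with a Killing vector. To our knowledge the minimum has not been determined, either for gravity or in general.

In section 2 we extend Eq. (1.1) to local gauges of any differential order, in any dimension and with no chain structure. We also find exactly when the gauge fixed action loses no equation. Section 3 contains the main result, the minimum of the residual freedom and a construction which attains it. These two sections concern linear theories, including linearizations about arbitrary analytic solutions.

Section 4 treats electromagnetism, higher spins and Yang–Mills fields. In section 5 we attain the minimum in nonlinear Einstein gravity. Section 6 contains our concluding remarks.

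## 2. Gauge fixing without chain structure

Consider $n$ real fields $\phi$ depending on $d$ coordinates $t=x^0,x^1,\dots,x^{d-1}$, with $m$ gauge parameters $\epsilon$:

$$S=\frac12\int d^dx\;\phi\cdot E\phi,\qquad \delta\phi=R\epsilon,\qquad E^\dagger=E,\qquad ER=0. \tag{2.1}$$

Here $E$ and $R$ are matrices of differential operators with analytic coefficients, and $\dagger$ is the formal adjoint. For a nonlinear theory, $S$ is the second variation about an analytic solution. Mechanics is the case $d=1$.

We work on a connected open set, which we are free to shrink. Let $\mathcal K$ be its field of real meromorphic functions and $\mathcal D$ the ring of differential operators with coefficients in $\mathcal K$. This ring is a Noetherian domain, and ranks are computed over its skew field of fractions. We assume that the generators are irreducible and complete. That is, $\operatorname{rank}R=m$, $\operatorname{rank}E=n-m$, and every column $c$ of operators with $Ec=0$ has the form $c=Rw$.

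**Counting initial data.** Let $\mathcal D^n$ denote the rows of $n$ operators. For a matrix $A$ with $n$ columns, let $[A]$ be the left module $\mathcal D^n$ modulo the span of the rows of $A$. Its elements are the linear differential expressions in the unknowns, taken modulo the equations $A\phi=0$.

For a finitely generated module $\mathcal N$, let $h(s)$ be the dimension over $\mathcal K$ of the span of the derivatives of order at most $s$ of its generators. This is the number of free Taylor coefficients up to order $s$ at a generic point. For large $s$ it is a polynomial, whose degree we call $\delta(\mathcal N)$, with $\delta(0)=-\infty$. A module of rank zero has $\delta\le d-1$, and we write

$$h(s)=e(\mathcal N)\,\frac{s^{d-1}}{(d-1)!}+\text{lower powers of } s. \tag{2.2}$$

The integer $e$ is the number of free functions of $d-1$ variables in the general solution. For $d=1$ it is the number of initial constants. This is Einstein's count, as used in Refs. [9, 10].

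We need the following standard facts (Ref. [13], chapter 2). The number $e$ is independent of the generators and additive in exact sequences. For a single nonzero operator $P$, $e([P])=\operatorname{ord}P$. For finitely generated left or right modules,

$$\operatorname{Ext}^j(\mathcal N,\mathcal D)=0\ \ \text{for } j<d-\delta(\mathcal N),\qquad \delta\big(\operatorname{Ext}^j(\mathcal N,\mathcal D)\big)\le d-j. \tag{2.3}$$

In particular, $e(\mathcal N)=0$ implies $\operatorname{Hom}(\mathcal N,\mathcal D)=\operatorname{Ext}^1(\mathcal N,\mathcal D)=0$. This gives an *extension rule*: if $W\subset\mathcal D^m$ and $e(\mathcal D^m/W)=0$, then every homomorphism $W\to\mathcal D$ is right multiplication by a column of operators.

The solutions of $R\epsilon=0$ are called *Killing parameters*. They are described by the module $\mathcal T=[R]$. Completeness says that $R$ and $E$ form a free resolution of the right module $\mathcal N$ of columns modulo the columns of $E$. Hence $\mathcal T=\operatorname{Ext}^2(\mathcal N,\mathcal D)$, and

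$$\delta(\mathcal T)\le d-2,\qquad e(\mathcal T)=0. \tag{2.4}$$

Conversely, the two rank conditions and $e(\mathcal T)=0$ imply completeness. Indeed, if $Ec=0$, then $c$ is a combination of the columns of $R$ over the skew field. The map $uR\mapsto uc$ is therefore well defined, and the extension rule gives $c=Rw$.

**The order of a gauge.** By a *gauge* we mean $m$ conditions $G\phi=0$, with entries in $\mathcal D$, whose Faddeev–Popov operator $F=GR$ has rank $m$. The residual transformations obey $F\epsilon=0$. We define

$$r=r(F)=e([F]), \tag{2.5}$$

and call the gauge perfect if $r=0$. This is the degree of the determinant of Sato and Kashiwara [14]. We derive the four properties that we need.

(i) $r(AB)=r(A)+r(B)$ for square matrices of full rank. Right multiplication by $B$ embeds $[A]$ in $[AB]$, and the quotient is $[B]$.

(ii) For a triangular matrix, $r$ is the sum of the orders of the diagonal entries. Such a matrix is a product of invertible matrices and matrices $\operatorname{diag}(1,\dots,P,\dots,1)$, so (i) applies.

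(iii) $r(F^\dagger)=r(F)$. Any two nonzero operators have a nonzero common left multiple. Gaussian elimination therefore gives $U_l\cdots U_1F=\Delta$, where $\Delta$ is triangular and each $U_i$ is a permutation or a triangular matrix of full rank. Take the adjoint and use (i) and (ii), noting that $\operatorname{ord}P^\dagger=\operatorname{ord}P$. For constant coefficients the same elimination gives $r=\deg\det F$.

(iv) Every nonzero submodule $\mathcal N\subset[F]$ has $e(\mathcal N)\ge1$. If $e(\mathcal N)=0$, apply $\operatorname{Hom}(\mathcal N,\cdot)$ to $0\to\mathcal D^m\to\mathcal D^m\to[F]\to0$. By (2.3) we get $\operatorname{Hom}(\mathcal N,[F])=0$, so $\mathcal N=0$. In particular, a gauge is perfect exactly when $F$ has an inverse over $\mathcal D$.

**Imposing the gauge.** The gauge invariant expressions, taken on shell, form the kernel $\mathcal P$ of the map $[E]\to\mathcal D^m$, $u\mapsto uR$. It has rank zero. The number of physical initial data is $I_0=e(\mathcal P)$, as in Ref. [10].

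Let $[E,G]$ be the module of the equations $E\phi=G\phi=0$. The sequence

$$0\to\mathcal P\to[E,G]\xrightarrow{\;u\mapsto uR\;}[F]\to\mathcal T\to0 \tag{2.6}$$

is exact. The first map is injective because a gauge invariant row $vG$ has $vF=0$, so that $v=0$. If $uR=vF$, then $u-vG$ is gauge invariant, which is exactness at $[E,G]$. The last two places follow from $\mathcal T=[R]$. By (2.4), the gauge fixed equations therefore require $I=I_0+r$ initial data.

Now impose the gauge in the action, by adding $\int b\cdot G\phi$. The equations become

$$E\phi+G^\dagger b=0,\qquad G\phi=0. \tag{2.7}$$

Let $\Lambda$ be the submodule generated by the multipliers $b$ in the module of (2.7). The quotient by $\Lambda$ is $[E,G]$.

A combination of the equations (2.7), with rows $u$ and $v$ as coefficients, is free of $\phi$ when $uE+vG=0$. Multiplying by $R$ gives $v=0$, and hence $uE=0$. Self-adjointness and completeness give $u=w^\dagger R^\dagger$, so the combination is $w^\dagger F^\dagger b$. Thus

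$$\Lambda\cong[F^\dagger],\qquad e(\Lambda)=r. \tag{2.8}$$

The lost equations form the submodule of $\Lambda$ generated by $E\phi=-G^\dagger b$. It vanishes exactly when $G^\dagger=G_0^\dagger F^\dagger$ for some matrix $G_0$. In that case $F=GR=FG_0R$, so $G_0R=1$. If it does not vanish, its count lies between $1$ and $r$ by (iv). We have proved the following.

**Result 1.** *The numbers of initial data for the gauge fixed equations and for the gauge fixed action are, respectively,*

$$I=I_0+r,\qquad I_S=I_0+2r. \tag{2.9}$$

*The gauge fixed action implies all the original equations if and only if $G=FG_0$ with $G_0R=1$, that is, if and only if the conditions are differential consequences of a perfect gauge. Otherwise it loses between $1$ and $r$ functions' worth of constraints.*

For a chain with the generator $\sum_s(-1)^s\varphi_s\,d^{N-s}\eta/dt^{N-s}$ of Ref. [4], a condition conjugate to the constraint $\varphi_M$ has $F\propto\partial_t^{N-M}$. Since $I_0=2(K-N)$, Eq. (2.9) reproduces both (1.1) and the dimension $2K-2M$ found there. For a nonlinear mechanical system whose gauge fixed equations are regular in Dirac's sense, the linearized solutions form the tangent space of the solution manifold. Hence $I$ is the actual number of constants.

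As an illustration take the toy model $L=\dot x\dot y-yz$ of Ref. [4], with $\delta x=\eta$ and $\delta z=-\ddot\eta$. The gauge $\dot x=0$ has $r=1$, yet loses no equation when imposed with a multiplier. The theorem of Ref. [7] thus has no literal converse, and Result 1 supplies the correct one.

For two copies of the model, the conditions $z_1+z_2+x_1=0$ and $z_1+z_2-x_2=0$ give

$$\det F=(1-\partial_t^2)(-1-\partial_t^2)-\partial_t^4=-1. \tag{2.10}$$

Each condition has a nonzero bracket with the primary constraints, and yet the gauge is perfect.

## 3. Optimal gauge fixing

We now minimize $r$. If $\mathcal T=0$, the rows of the unit matrix are combinations of the rows of $R$. Then $G_0R=1$ for some $G_0$, which is a perfect gauge. By (2.4) this always happens in mechanics. From now on let $d\ge2$.

**The lower bound.** Here we allow any number of conditions $G\phi=0$. We ask only that they be attainable off shell, so that $G(\phi+R\epsilon)=0$ is locally solvable for every $\phi$. Then $vGR=0$ implies $vG=0$. The map $vGR\mapsto vG$ is therefore well defined on the row span $W$ of $GR$.

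Suppose that $e([GR])=0$. By the extension rule this map is right multiplication by a matrix $G_0$. Then $uG_0R=u$ for all $u\in W$. Since $W$ has rank $m$, we get $G_0R=1$ and $\mathcal T=0$.

Thus, *if $\mathcal T\ne0$, any attainable local conditions leave at least one free function of $d-1$ variables.* For a gauge in the sense of section 2, the bound $r\ge1$ also follows from (iv), since $[F]$ maps onto $\mathcal T$.

**Two tools.** The theory is of *finite type* if $k=\dim_{\mathcal K}\mathcal T$ is finite. For $d=2$ this is automatic by (2.4). The derivatives then act on a basis of $\mathcal T$ as a flat connection; see Ref. [15] for this description of finite type equations.

On a smaller open set, the Frobenius theorem gives a basis $\kappa^{(1)},\dots,\kappa^{(k)}$ of analytic Killing parameters. Its fundamental matrix is invertible, so evaluation on this basis is an isomorphism $\mathcal T\to\mathcal K^k$. Therefore:

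(A) *A row of operators annihilates all Killing parameters if and only if it is a combination of the rows of $R$.*

The second tool is an interpolation property.

(B) *If $f_1,\dots,f_k\in\mathcal K$ are linearly independent over $\mathbb R$, and $g_1,\dots,g_k\in\mathcal K$ are arbitrary, then some $P\in\mathcal D$ satisfies $Pf_j=g_j$ for all $j$.*

To prove (B), note that the vectors $(Pf_1,\dots,Pf_k)$ form a $\mathcal K$-subspace of $\mathcal K^k$ which is closed under differentiation. Take its basis in reduced echelon form. A derivative of a basis vector lies in the subspace and vanishes at all pivot positions, so it is zero. The basis is therefore constant. If the subspace were proper, it would be orthogonal to a nonzero constant vector $c$. The choice $P=1$ would then give $\sum_j c_jf_j=0$, a contradiction.

**The construction.** Let $k\ge1$ and $m\ge2$, and write $y=x^1$. We shall compress all Killing parameters into one component. The idea comes from the cyclic vector lemma for differential equations, and from Stafford's theorem [16] that modules of rank at least two over a Weyl algebra split off a free summand. Neither result is needed in the proof.

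Place the origin at a point of the open set. The components $\kappa^{(j)}_a$ span a finite dimensional real space of analytic functions. Its nonzero members vanish at the origin to orders smaller than some integer $p$. Define

$$\alpha(\epsilon)=\sum_{a=1}^m y^{p(a-1)}\epsilon_a. \tag{3.1}$$

For a Killing parameter, the nonzero terms of this sum have different orders of vanishing and cannot cancel. The functions $\alpha(\kappa^{(j)})$ are therefore linearly independent. By (B) we can choose $P$ such that

$$\beta(\epsilon)=\epsilon_2+P\,\alpha(\epsilon)\qquad\text{satisfies}\qquad \beta(\kappa^{(j)})=y^{j-1}. \tag{3.2}$$

The powers $y^{j-1}$ are again independent. So we can choose operators $P_1,P_3,\dots,P_m$ with

$$P_1\,y^{j-1}=\alpha(\kappa^{(j)}),\qquad P_a\,y^{j-1}=\kappa^{(j)}_a\quad(a\ge3). \tag{3.3}$$

Now define $F$ by

$$F\epsilon=\big(\partial_t\beta,\ \ \alpha-P_1\beta,\ \ \epsilon_3-P_3\beta,\ \dots,\ \epsilon_m-P_m\beta\big). \tag{3.4}$$

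Every component vanishes on every Killing parameter. By (A), $F=GR$ for some $G$.

The change of variables $\epsilon\mapsto(\beta,\alpha,\epsilon_3,\dots,\epsilon_m)$ is invertible over $\mathcal D$, since (3.2) gives $\epsilon_2$ and then (3.1) gives $\epsilon_1$. In the new variables $F$ is triangular, with diagonal $(\partial_t,1,\dots,1)$. Hence $r=1$.

Wherever the coefficients are regular, any smooth $\phi$ is brought to this gauge by one integration in $t$. The residual transformations are labelled by the single time independent function $\beta$.

If $m=1$, then (A) says that the possible $F$ are precisely the nonzero operators annihilating all Killing parameters. Let $s_0$ be their least order. Finally, differentiating one gauge condition raises $r$ by one. We conclude:

**Result 2.** *For a theory of finite type in $d\ge2$ dimensions, with $m$ gauge parameters and $k$ independent Killing parameters, the minimum of $r$ over all local gauges is*

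$$r_{\min}=\begin{cases}0,& k=0,\\ 1,& k\ge1,\ m\ge2,\\ s_0,& k\ge1,\ m=1.\end{cases} \tag{3.5}$$

*The possible numbers of initial data are exactly the integers $I\ge I_0+r_{\min}$. If $k\ge1$, every gauge loses constraints when imposed in the action, and a gauge with $r=1$ loses exactly one function's worth.*

The last statement follows from Result 1, since $G_0R=1$ is impossible when $k\ge1$. The case $m=1$ is a real exception: $\delta h_{\mu\nu}=\partial_\mu\partial_\nu\epsilon$ has $s_0=2$.

**Minkowski space.** Suppose that $R$ has constant coefficients and that its $a$th column is homogeneous of degree $s_a$. If $G$ also has constant coefficients, every monomial of $\det F$ has degree at least $\sum_as_a$. Hence

$$r\ge\sum_a s_a\qquad\text{for translation invariant gauges.} \tag{3.6}$$

An optimal gauge must therefore depend on the coordinates whenever $m\ge2$ and this sum exceeds one. We show that the dependence can be taken polynomial.

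The quotient of $\mathbb R[\partial]^m$ by the rows of $R$ is a finite dimensional graded module, and its dual is the space of Killing parameters. These are consequently polynomials, and (A) holds for rows with constant coefficients.

Now let $u=\sum_\gamma x^\gamma u_\gamma(\partial)$ be a row with polynomial coefficients which annihilates the Killing parameters. Freeze its coefficients at any point. The frozen row annihilates them at that point, and hence everywhere, because translates of Killing parameters are Killing parameters. Since the point was arbitrary, each $u_\gamma$ annihilates them. This proves (A) with polynomial coefficients.

For (B), extend $f_j\mapsto g_j$ to a linear map on all polynomials of some bounded degree. Then solve for the coefficients of $P=\sum_\gamma p_\gamma(x)\partial^\gamma$ by acting on monomials of increasing degree. The $p_\gamma$ so obtained are polynomials.

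Thus *the gauge (3.4) can be chosen with polynomial coefficients, and it is then attainable for every smooth field on all of Minkowski space.*

## 4. Electromagnetism, higher spins and Yang–Mills fields

In the following examples the Killing equation is of finite type, and the Lorenz or de Donder gauge gives wave equations. The assumptions of section 2 therefore hold.

For electromagnetism in four dimensions, $I_0=4$, $m=k=1$ and $s_0=1$. The temporal gauge is optimal, with $I=5$. The Lorenz gauge has $r=2$ and $I=6$. Both numbers agree with Ref. [4].

The Coulomb gauge also has $r=2$, and becomes perfect only when boundary conditions make the Laplacian invertible. To count in that convention, replace $e$ by the rank over the ring of spatial operators, and the order by the order in $\partial_t$. This count is additive and vanishes on $\mathcal T$, so the proof of (2.9) is unchanged. It gives $I=4$ for the Coulomb gauge.

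A Fronsdal field [17] of spin $s\ge2$ in four dimensions has a symmetric traceless parameter of rank $s-1$. Here $m=s^2$ and all $s_a=1$. By (3.6), a translation invariant gauge leaves at least $s^2$ residual functions. Section 3 gives a global polynomial gauge which leaves one, for every $s$.

For Yang–Mills perturbations $a_\mu$ about any analytic solution, with $\delta a_\mu=D_\mu\epsilon$, the value $r=1$ is reached by algebraic conditions. On the surface $t=0$ choose a Lie algebra valued function $f$ with components $(1,y,\dots,y^{m-1})$ in a frame parallel along $y$. Extend it by $D_tf=0$. The functions $f_j=D_y^jf$, $0\le j\le m-1$, form a basis near $t=0$. Using the invariant inner product, impose

$$\langle f_0,a_t\rangle=0,\qquad\langle f_j,a_y\rangle=0\quad(0\le j\le m-2). \tag{4.1}$$

With $u_j=\langle f_j,\epsilon\rangle$, the variations of these conditions are $\partial_tu_0$ and $\partial_yu_j-u_{j+1}$. So $r=1$. The temporal gauge loses all $m$ Gauss laws when substituted in the action, whereas (4.1) loses one.

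For the nonlinear $SU(N_c)$ theory we have a weaker but exact statement. It uses a unitary analogue of the Drinfeld–Sokolov gauge [18]. Let $\psi_1,\dots,\psi_{N_c}$ be a unitary frame of unit determinant, and put $(A_\mu)_{ij}=\langle\psi_i,D_\mu\psi_j\rangle$. Impose the $N_c^2-1$ real conditions

$$(A_t)_{j1}=0\ \ (j\ge2),\qquad (A_y)_{ij}=0\ \ (i>j+1),\qquad \operatorname{Im}(A_y)_{j+1,j}=0, \tag{4.2}$$

on the branch $(A_y)_{j+1,j}>0$.

The first set says that the complex line through $\psi_1$ is parallel along $t$. The others say that the frame is the Gram–Schmidt orthonormalization of $\psi_1,D_y\psi_1,\dots,D_y^{N_c-1}\psi_1$. Changing the phase of $\psi_1$ multiplies the whole frame by that phase, which the determinant fixes up to the centre.

The admissible frames thus correspond, up to the centre, to line fields on $t=0$ for which these vectors are independent. Such line fields exist locally for every connection, by the same choice as for $f$. The residual freedom is a map to $\mathbb{CP}^{N_c-1}$, that is, $2N_c-2$ functions instead of the $N_c^2-1$ of the temporal gauge.

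## 5. Einstein gravity

In gravity the bound can be reached without linearizing. For a Lorentzian metric $g$ in $d\ge3$ dimensions and a function $\tau$, put

$$\Theta^\mu{}_\nu=\nabla^\mu\nabla_\nu\tau,\qquad\sigma_i[g,\tau]=\operatorname{tr}\Theta^i,\qquad i=1,\dots,d-1. \tag{5.1}$$

When $(\nabla\tau)^2=-1$, the $\sigma_i$ are the power sums of the principal curvatures of the level surfaces of $\tau$. With a fixed unit of length, we impose

$$\chi_0\equiv g^{00}+1=0,\qquad\chi_i\equiv\sigma_i[g,t]-x^i=0. \tag{5.2}$$

These conditions involve only the metric and its first derivatives. The spatial coordinates are intrinsic in the spirit of Ref. [12], but they are built from the slicing and need no spacetime curvature.

Let us show that (5.2) is attainable near any point of any smooth spacetime. Take orthonormal Riemann coordinates $(X^0,Y^l)$ at the point, and consider the spacelike surface

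$$\Sigma:\quad X^0=-\frac12\sum_l k_l(Y^l)^2-\frac c6\sum_l(Y^l)^3, \tag{5.3}$$

with distinct constants $k_l$. Let $\tau$ be the signed proper time from $\Sigma$ along its normal geodesics. Then $(\nabla\tau)^2=-1$, and on $\Sigma$ the tangential part of $\Theta$ is the shape operator. At the origin it equals $\operatorname{diag}(k_l)$.

The shape operator of a graph is affine in the second derivatives of the defining function, with coefficients depending on lower derivatives only. At the origin, therefore, $c$ enters its derivative along $Y^l$ only through a term $c$ in the $ll$ entry. It follows that

$$\frac{\partial\sigma_i}{\partial Y^l}\Big|_0=c\,i\,k_l^{\,i-1}+B_{il}, \tag{5.4}$$

with $B$ independent of $c$. The determinant of (5.4) is a polynomial in $c$ whose leading coefficient is $(d-1)!$ times a nonzero Vandermonde determinant. For large $c$, the functions $t=\tau$ and $x^i=\sigma_i$ are thus local coordinates. They satisfy (5.2).

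Conversely, a chart obeying (5.2) is determined by its time function. This function is the proper time from one of its level surfaces. Every surface sufficiently $C^3$-close to $\Sigma$ gives such a chart. The exact residual freedom is therefore the choice of one hypersurface, that is, one function of $d-1$ variables.

Next we compute the Faddeev–Popov operator on any metric obeying (5.2). Let $U^\mu=-g^{0\mu}$, and let $J_i$ be the linearization of $\sigma_i$ with respect to $\tau$. Since $\sigma_i$ is a scalar when $g$ and $\tau$ are transformed together, the variation $\delta g=\mathcal L_\xi g$ alone gives

$$\delta\chi_0=2U^\mu\partial_\mu\xi^0,\qquad\delta\chi_i=\xi^i-J_i\xi^0. \tag{5.5}$$

This operator is triangular, with diagonal orders $(1,0,\dots,0)$. So $r=1$ on every background.

Finally, impose the gauge in the Einstein–Hilbert action:

$$S_{\rm gf}=S_{\rm EH}+\int d^dx\sqrt{-g}\,\Big(-\tfrac12\rho\,\chi_0+b^i\chi_i\Big). \tag{5.6}$$

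On a solution, $S_{\rm gf}$ is stationary under $\delta g=\mathcal L_\xi g$ for all $\xi$ of compact support, while $S_{\rm EH}$ is invariant. By (5.5), the coefficient of $\xi^i$ gives $b^i=0$. The coefficient of $\xi^0$ then gives

$$\nabla_\mu(\rho\,U^\mu)=0. \tag{5.7}$$

The metric equations are the Einstein equations with the source $\rho\,U_\mu U_\nu$. The momentum constraints therefore hold, and only the Hamiltonian constraint is lost. By (5.7), imposing it on one slice restores it throughout the region reached by the normals. The appearance of dust from a unit lapse condition is known [19, 20]. The other conditions in (5.2) add no source of their own.

For optimality, take any $d$ local analytic conditions which are satisfied by an analytic solution with a Killing vector, such as flat space. Their Faddeev–Popov operator there either has rank below $d$, leaving an arbitrary function of all the coordinates, or has $r\ge1$ by section 3. Hence:

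**Result 3.** *Every smooth Lorentzian metric can be brought locally to the gauge (5.2). The residual freedom is one function of $d-1$ variables, and the gauge fixed action loses only the Hamiltonian constraint. No local gauge has smaller $r$ on a solution with a Killing vector.*

The table compares four gauges about flat space in $d=4$, where $I_0=4$. In the first two cases $\det F$ is proportional to $\Box^4$ and $\partial_t^4$. In the Bondi gauge $F$ is triangular, with diagonal orders $(1,1,1,0)$.

| Gauge | $r$ | $I$ | $I_S$ |
|---|---|---|---|
| Harmonic | 8 | 12 | 20 |
| Synchronous | 4 | 8 | 12 |
| Bondi | 3 | 7 | 10 |
| Eq. (5.2) | 1 | 5 | 6 |

## 6. Concluding remarks

The difference $N-M$ of Ref. [4] is a special value of the order $r$ of the Faddeev–Popov determinant. In general the gauge fixed equations carry $r$ unphysical initial data, and the gauge fixed action carries $2r$.

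For theories of finite type, a perfect local gauge exists exactly when there are no Killing parameters. When they are present and $m\ge2$, they cost one residual function, whatever their number and whatever the size of the gauge algebra. The larger freedom left by the familiar gauges is a feature of those gauges and can be removed.

Our general results assume irreducible generators, and the upper bound assumes finite type. Apart from the polynomial gauges in Minkowski space, the constructions are local. We have not studied the well-posedness of the evolution in these gauges. For nonlinear Yang–Mills theory with group $SU(N_c)$, the minimum among gauges valid for all connections lies between $1$ and $2N_c-2$, and we have not determined it.

## References

[1] P. A. M. Dirac, *Lectures on Quantum Mechanics* (Yeshiva University, 1964).

[2] M. Henneaux and C. Teitelboim, *Quantization of Gauge Systems* (Princeton University Press, 1992).

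[3] J. M. Pons and L. C. Shepley, *Evolutionary laws, initial conditions, and gauge fixing in constrained systems*, gr-qc/9508052.

[4] A. Shirzad, *Perfect and imperfect gauge fixing*, hep-th/0609145.

[5] F. Loran and A. Shirzad, hep-th/0003010; A. Shirzad and F. Loran, hep-th/9912289.

[6] J. M. Pons, *Plugging the gauge fixing into the Lagrangian*, hep-th/9510044.

[7] H. Motohashi, T. Suyama and K. Takahashi, Phys. Rev. D **94**, 124021 (2016), arXiv:1608.00071.

[8] G. S. Manchanda, *A note on complete gauge-fixing and the constraint algebra*, arXiv:2604.16990.

[9] S. Lyakhovich and D. Piontkovski, *Degree of freedom count in linear gauge invariant PDE systems*, arXiv:2501.16042.

[10] S. Lyakhovich, D. Piontkovski and A. Sharapov, *Physical solutions and degrees of freedom of linear gauge systems*, arXiv:2612.32985.

[11] H. Bondi, M. G. J. van der Burg and A. W. K. Metzner, Proc. R. Soc. A **269**, 21 (1962); R. K. Sachs, Proc. R. Soc. A **270**, 103 (1962).

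[12] A. Komar, Phys. Rev. **111**, 1182 (1958); P. G. Bergmann and A. Komar, Phys. Rev. Lett. **4**, 432 (1960).

[13] J.-E. Björk, *Rings of Differential Operators* (North-Holland, 1979).

[14] M. Sato and M. Kashiwara, Proc. Japan Acad. **51**, 17 (1975).

[15] I. Khavkine, *Compatibility complexes of overdetermined PDEs of finite type, with applications to the Killing equation*, arXiv:1805.03751.

[16] J. T. Stafford, J. London Math. Soc. (2) **18**, 429 (1978).

[17] C. Fronsdal, Phys. Rev. D **18**, 3624 (1978).

[18] V. G. Drinfeld and V. V. Sokolov, J. Sov. Math. **30**, 1975 (1985).

[19] K. V. Kuchař and C. G. Torre, Phys. Rev. D **43**, 419 (1991).

[20] A. H. Chamseddine and V. Mukhanov, JHEP **11**, 135 (2013); A. Golovnev, Phys. Lett. B **728**, 39 (2014).
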